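# Sharp distribution-free null bounds for the spectrally truncated normalized MMD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacroix, Michel, Picard and Rivoirard bounded the null tail of the kernel Hotelling statistic truncated to $T$ principal directions. Their level-$\alpha$ threshold is at least $2T\log(9T/\alpha)$. It requires equal sample sizes, a bounded kernel, simple eigenvalues, and lower bounds on the eigenvalues and spectral gaps. We remove all of these assumptions and obtain the optimal order $T+\log(1/\alpha)$. For equal sample sizes, the statistic obeys the exact $\chi^2_T$ moment generating function bound after an explicit finite-sample correction. We also obtain a bound valid for all $T$ simultaneously, at the optimal iterated-logarithm cost, and the optimal leading constants for unequal sample sizes. One ingredient, a sharp Hoeffding inequality for exchangeable variables, answers a question of Lee and Kim.

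## 1. The statistic and previous results

Let $k$ be a measurable positive semidefinite kernel with feature map $\phi$. We observe $X_1,\dots,X_{n_X}$ and $Y_1,\dots,Y_{n_Y}$, labelled so that $1\le n_X\le n_Y$. Put
$$N=n_X+n_Y,\qquad p=n_X/N,\qquad q=1-p,\qquad r=q/p\ge1 .$$
Let $\hat\mu_X,\hat\mu_Y$ be the sample means of the features. The within-group covariance is
$$\hat\Sigma=\frac1N\Big[\sum_i(\phi(X_i)-\hat\mu_X)^{\otimes2}+\sum_j(\phi(Y_j)-\hat\mu_Y)^{\otimes2}\Big].$$
Its eigenvalues are $\hat\lambda_1\ge\hat\lambda_2\ge\cdots$, with orthonormal eigenvectors $\hat f_t$. Ties may be broken in any measurable way. The spectrally truncated normalized MMD is
$$\hat D_T^2=Npq\sum_{t\le T,\ \hat\lambda_t>0}\frac{\langle\hat f_t,\hat\mu_X-\hat\mu_Y\rangle^2}{\hat\lambda_t}.$$

This kind of statistic goes back to Harchaoui, Bach and Moulines [2]. For fixed $T$, and under spectral assumptions, its null limit is $\chi^2_T$; see also [3]. The best explicit finite-sample null threshold I know of is the following.

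**Theorem 1 of Lacroix et al. [1].** Assume the data are i.i.d., $n_X=n_Y=n$, and $M=\sup_zk(z,z)<\infty$. Assume the eigenvalues $\lambda_t$ of the population covariance are simple. Let $\Delta_t$ be the half-gaps defined in [1], which satisfy $\Delta_T\le\lambda_T/2$. Suppose that for all $t\le T$,
$$\Delta_t>\frac{12M}{\sqrt n}\Big(1+\sqrt{\delta/2}\Big)\qquad\text{and}\qquad\lambda_t>K_t. \tag{1}$$
Then $\mathbb P(\hat D_T^2>\mathcal Q)\le9Te^{-\delta}$. The quantities $K_t$ and $\mathcal Q$ are explicit and satisfy
$$K_t\ge4M\sqrt{\frac\delta n}+\frac{96M^2}{\Delta_t\sqrt n}\Big(\frac{n-1}n\Big)^2+\frac{2M(4+\delta)}n,\qquad \mathcal Q\ge2T\delta\,\frac{\lambda_T-4M\sqrt{\delta/n}}{\lambda_T-K_T}. \tag{2}$$

The threshold $\mathcal Q$ depends on the unknown spectrum. As shown in Section 7, the conditions (1) force $n>36000\,T^4$.

Related results concern other statistics. For the untruncated one-sample Hotelling statistic under sign symmetry, Pinelis [5], building on Eaton [4], proved a $\chi^2$ tail comparison; see also [6] and the recent $F$-approximations in [7]. Läuter [8] obtained exact Gaussian tests from principal components of the *total* covariance. Those arguments use a subspace that does not depend on the signs or labels. In $\hat D_T^2$ the retained subspace does depend on the labels.

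## 2. New results

From now on, **the only assumption on the data is that the pooled sample is exchangeable**. The kernel may depend symmetrically on the pooled sample, as it does with the median heuristic. Define
$$V_T=\frac{(N-1)\hat D_T^2}{N+\hat D_T^2},\qquad B(T,\delta)=T+2\sqrt{T\delta}+2\delta .$$
Thresholds for $V_T$ convert directly to thresholds for $\hat D_T^2$: for $0\le x<N-1$,
$$V_T>x\iff\hat D_T^2>\frac{Nx}{N-1-x}. \tag{3}$$
Also set
$$\beta=\binom N{n_X}p^{n_X}q^{n_Y},\qquad\theta=\frac N{N-1}(1-\beta)^2,\qquad\kappa=\frac{r-1/r}{2\log r},$$
with $\kappa=1$ when $r=1$. Stirling's formula gives $\beta\le(2\pi Npq)^{-1/2}$, so $\theta\to1$ as $n_X\to\infty$. Since $\kappa=\sinh(\log r)/\log r$, we have $1\le\kappa\le r$.

**Theorem 1 (equal sample sizes).** Let $n_X=n_Y\ge5$, $T\ge1$ and $\delta>0$.

(a) For $0\le\tau<1/2$,
$$\mathbb Ee^{\tau V_T}\le(1-2\tau)^{-T/2}=\mathbb Ee^{\tau\chi^2_T}.$$
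Consequently,
$$\mathbb P\big(V_T>T+2\sqrt{T\delta}+2\delta\big)\le e^{-\delta}.$$

(b) For every $x>0$,
$$\mathbb P(\theta V_T\ge x)\le\frac{2e^3}9\,\mathbb P(\chi^2_T\ge x).$$

(c) For every $\gamma>0$ there is a constant $C_\gamma$, depending only on $\gamma$, such that with probability at least $1-e^{-\delta}$,
$$V_T\le B\big(T,\ (1+\gamma)(\delta+\log\log 3T)+C_\gamma\big)\quad\text{for all }T\ge1\text{ simultaneously.}$$

Part (c) permits any data-dependent choice of $T$. A fully explicit simultaneous threshold is $B(T,\delta+\log(T^2+T))$, by (a) and a union bound.

**Theorem 2 (arbitrary sample sizes).**

(a) Parts (a) and (c) of Theorem 1 hold with $V_T$ replaced by $\theta V_T/\kappa$. If $N\ge10$, they also hold with $V_T$ replaced by $4pq\,V_T$.

(b) For all $T\ge1$ and $\delta>0$,
$$\mathbb P\big(\theta V_T>T+(5r-3)\sqrt{T\delta}+2\kappa\delta\big)\le e^{-\delta}.$$

To state optimality, fix a rational $p\le1/2$. Take the supremum of the $(1-e^{-\delta})$-quantile of $\hat D_T^2$ over all kernels and all i.i.d. null distributions. Let $x_p^*(T,\delta)$ be the upper limit of this supremum as $N\to\infty$ with $n_X=pN$.

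**Theorem 3 (optimality).**

(a) For every $N\ge T+2$ there is an i.i.d. example in which $\mathbb EV_T=T$ and $\hat D_T^2$ has a polynomial tail. So the moment generating function bound in Theorem 1(a) fails for $cV_T$ whenever $c>1$, and fails for $\hat D_T^2$ itself.

(b) Both leading constants in Theorem 2(b) are optimal:
$$\lim_{T\to\infty}\frac{x_p^*(T,\delta)}T=1\quad\text{for each }\delta,\qquad\lim_{\delta\to\infty}\frac{x_p^*(T,\delta)}\delta=2\kappa\quad\text{for each }T.$$
Moreover, $x^*_{1/2}(T,\delta)$ lies between the upper quantiles of $\chi^2_T$ at levels $e^{-\delta}$ and $9e^{-\delta}/(2e^3)$.

(c) Suppose a fixed sequence $(b_T)$ satisfies $\mathbb P(\exists T:V_T>b_T)\le\alpha<1$ for all i.i.d. null models with $n_X=n_Y\ge5$. Then
$$\limsup_{T\to\infty}\frac{b_T-T}{2\sqrt{T\log\log T}}\ge1 .$$

Our bounds also improve the theorem of [1] at its own threshold.

**Corollary 4.** Under the hypotheses of Theorem 1 of [1], for $\delta\ge1/2$,
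$$\mathbb P(\hat D_T^2>\mathcal Q)\le\min\big\{2e^{-\delta},\ (2e\delta)^{T/2}e^{-T\delta}\big\}.$$
For $\delta<1/2$ the bound of [1] exceeds one.

For example, take $T=10$ and level $0.05$. The threshold of [1] exceeds $149$ and needs more than $3.6\times10^8$ observations per group. Theorem 1(a) and (3) give a threshold below $27.8$ with $500$ observations per group, for every distribution and kernel.

The last result is of independent interest.

**Theorem 5 (sharp exchangeable Hoeffding inequality).** Let $N\ge10$ and let $U\in[-1,1]^N$ have exchangeable coordinates. If $\sum_iw_i=0$, then
$$\mathbb Ee^{\langle w,U\rangle}\le\exp\Big(\frac N{N-1}\cdot\frac{|w|^2}2\Big).$$

Barber [9] proved this with $1+O(\log N/N)$ in place of $N/(N-1)$. Lee and Kim [10] obtained $1+3/(2N)+O(N^{-2})$. They showed that the optimal constant is at least $N/(N-1)$ for even $N$ and $(N+1)/N$ for odd $N$, and left its first-order coefficient open. Theorem 5 shows that this coefficient is $1$, and determines the constant exactly for even $N\ge10$.

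All results here concern the null hypothesis. I do not claim that $2e^3/9$ or the middle coefficient $5r-3$ is optimal.

## 3. Reduction to a quadratic form in the labels

The following deterministic lemma replaces all spectral perturbation theory.

**Lemma 6.** Let $W$ be a positive semidefinite operator of finite rank, and let $S=W+v\otimes v$. Let $w_1\ge\dots\ge w_T$ and $s_1\ge\dots\ge s_T$ be their largest eigenvalues, with any orthonormal eigenvectors $f_t$ and $e_t$ respectively. Suppose $w_T>0$, and put
$$A=\sum_{t\le T}\frac{\langle v,f_t\rangle^2}{w_t},\qquad R=\sum_{t\le T}\frac{\langle v,e_t\rangle^2}{s_t}.$$
Then $A/(1+A)\le R$.

*Proof.* Note that $s_T\ge w_T>0$. By the min–max principle, the $t$-th eigenvalue of a compression of an operator is at most the $t$-th eigenvalue of the operator.

The compression of $S$ to the span of $f_1,\dots,f_T$ has matrix $\operatorname{diag}(w_t)+aa^\top$, where $a_t=\langle v,f_t\rangle$. Taking its determinant gives
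$$(1+A)\prod_{t\le T}w_t\le\prod_{t\le T}s_t .$$
The compression of $W$ to the span of $e_1,\dots,e_T$ has matrix $\operatorname{diag}(s_t)-bb^\top$, where $b_t=\langle v,e_t\rangle$. It is positive semidefinite, so
$$0\le(1-R)\prod_{t\le T}s_t\le\prod_{t\le T}w_t .$$
Multiplying the two inequalities gives $(1+A)(1-R)\le1$, which is the claim. ∎

Let $\mathbf 1\in\mathbb R^N$ be the all-ones vector. Let $\xi$ be uniform on the vectors in $\{0,1\}^N$ with exactly $n_X$ ones, and put
$$\zeta=\sqrt{\frac{N-1}{Npq}}\,(\xi-p\mathbf 1).$$

**Proposition 7.** On an extension of the probability space there are such a $\xi$ and a random orthonormal basis $u_1,\dots,u_{N-1}$ of $\mathbf 1^\perp$, independent of $\xi$, such that
$$V_T\le Q_T:=\sum_{t\le\min(T,N-1)}\langle u_t,\zeta\rangle^2\qquad\text{for all }T\text{ simultaneously.}$$

*Proof.* Write the pooled sample as $Z_1,\dots,Z_N$, with the $X$'s first. Take an independent uniform permutation $\pi$. Put $Z_i'=Z_{\pi(i)}$, and let $\xi_i$ be the indicator of $\pi(i)\le n_X$. By exchangeability, the conditional law of $Z'$ given $\pi$ does not depend on $\pi$. Hence $Z'$ and $\xi$ are independent.

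Let $\psi_i=\phi(Z_i')-N^{-1}\sum_j\phi(Z_j')$. Define
$$S=\frac1N\sum_i\psi_i\otimes\psi_i,\qquad v=\sqrt{pq}\,(\hat\mu_X-\hat\mu_Y)=\frac1{N\sqrt{pq}}\sum_i(\xi_i-p)\psi_i .$$
The decomposition of total variance into within-group and between-group parts reads $S=\hat\Sigma+v\otimes v$.

The matrix $G=(\langle\psi_i,\psi_j\rangle/N)_{i,j}$ is a function of $Z'$, and $G\mathbf 1=0$. By a fixed measurable rule, choose an orthonormal eigenbasis $(u_t)$ of $G$ on $\mathbf 1^\perp$, with eigenvalues $s_1\ge\dots\ge s_{N-1}$. This basis is independent of $\xi$.

The positive $s_t$ are exactly the positive eigenvalues of $S$, with orthonormal eigenvectors $e_t=(Ns_t)^{-1/2}\sum_iu_{t,i}\psi_i$. Since $\langle\psi_i,e_t\rangle=\sqrt{Ns_t}\,u_{t,i}$, we get
$$(N-1)\frac{\langle v,e_t\rangle^2}{s_t}=\langle u_t,\zeta\rangle^2 .$$

Let $T'=\min(T,\operatorname{rank}\hat\Sigma)$. If $T'=0$, then $V_T=0$. Otherwise apply Lemma 6 with $W=\hat\Sigma$ and truncation level $T'$. Then $\hat D_T^2=NA$, so
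$$V_T=(N-1)\frac A{1+A}\le(N-1)R=Q_{T'}\le Q_T .\qquad∎$$

## 4. Two inequalities for the labels

### 4.1 The sharp sub-Gaussian bound

Like Lee and Kim [10], we study a maximizer. We then use an exact identity for swapping two coordinates.

**Lemma 8.** Let $N\ge10$ and $c=N/(4(N-1))$. For any $n_X$ and every $w\in\mathbf 1^\perp$,
$$\log\mathbb Ee^{\langle w,\xi\rangle}\le c|w|^2/2 .$$

*Proof.* On $\mathbf 1^\perp$ define
$$\Phi(w)=\log\mathbb Ee^{\langle w,\xi\rangle}-c|w|^2/2 .$$
This smooth function tends to $-\infty$ at infinity, so it has a global maximizer $w$. Since $\Phi(0)=0$, it suffices to show that $w=0$. Suppose $w\ne0$.

Let $\mu$ be the law of $\xi$ tilted by $e^{\langle w,\xi\rangle}$. Write $m_i$ and $C_{ij}$ for the means and covariances of the coordinates under $\mu$. The first- and second-order conditions at $w$ give
$$m_i-m_j=c(w_i-w_j),\qquad w^\top Cw\le c|w|^2. \tag{4}$$
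The rows of $C$ sum to zero because $\sum_i\xi_i$ is constant. Therefore
$$w^\top Cw=\sum_{i<j}(-C_{ij})(w_i-w_j)^2,\qquad|w|^2=\frac1N\sum_{i<j}(w_i-w_j)^2 .$$
By (4), there are indices $i,j$ with $w_i>w_j$ and $-C_{ij}\le c/N$. Put
$$s=(w_i-w_j)/2>0,\qquad d=m_i-m_j=2cs .$$
Since $d\le1$, we have $s\le s_*:=1/(2c)$.

Let $a=\mu(\xi_i=1,\xi_j=0)$ and $b=\mu(\xi_i=0,\xi_j=1)$. Swapping coordinates $i$ and $j$ shows that $a=e^{2s}b$. Also $a-b=d$. Hence $a+b=d\coth s$. On the other hand,
$$\begin{aligned}
a+b&=m_i+m_j-2m_im_j-2C_{ij}\\
&=\frac{1+d^2-(m_i+m_j-1)^2}2-2C_{ij}\\
&\le\frac12+\frac{2c}N+\frac{d^2}2=2c+\frac{d^2}2 .
\end{aligned}$$
Dividing by $d=2cs$ gives
$$\Lambda(s):=\coth s-\frac1s\le cs .$$
The function $\Lambda(s)/s=\sum_{l\ge1}2/(s^2+\pi^2l^2)$ is decreasing. So $\Lambda(s_*)\le cs_*=1/2$.

However, $\Lambda$ is increasing, because $\Lambda'(s)=s^{-2}-\sinh^{-2}s>0$. Also $s_*=2(N-1)/N\ge9/5$. Since $e^{3.6}<37$,
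$$\Lambda(s_*)\ge1+\frac2{e^{3.6}-1}-\frac59>1+\frac1{18}-\frac59=\frac12 .$$
This is a contradiction. ∎

*Proof of Theorem 5.* We use the reduction in [10]. For $x\in[-1,1]^N$, let $H(x)$ be the average of $e^{\langle w,x\rangle}$ over all permutations of the coordinates of $x$. Exchangeability gives $\mathbb Ee^{\langle w,U\rangle}=\mathbb EH(U)$.

The function $H$ is convex, so its maximum is attained at a vertex of the cube. At $\pm\mathbf 1$ it equals $1$. At any other vertex it equals $\mathbb Ee^{2\langle w,\xi\rangle}$, where $\xi$ is uniform on the $0$–$1$ vectors with a prescribed number of ones. The proof of Lemma 8 applies to any such number, and bounds this by $e^{2c|w|^2}$. ∎

### 4.2 Comparison with independent labels

Let $\eta_1,\dots,\eta_N$ be independent Bernoulli$(p)$ variables, and put $\omega=(\eta-p\mathbf 1)/\sqrt{pq}$. The next proof uses Hájek's coupling [11].

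**Lemma 9.** For every convex $F:\mathbb R^N\to\mathbb R$, we have $\mathbb EF(\sqrt\theta\,\zeta)\le\mathbb EF(\omega)$.

*Proof.* Take a uniform random ordering of the indices and an independent $K\sim\mathrm{Bin}(N,p)$. Let $\xi$ mark the first $n_X$ indices and let $\eta$ mark the first $K$. Both have the required laws.

Write $P_j=\mathbb P(K=j)$. Summing the identity $(j-Np)P_j=jqP_j-(j+1)qP_{j+1}$ over $j\ge n_X$, and using $\mathbb EK=n_X$, gives
$$\mathbb E(n_X-K)_+=\mathbb E(K-n_X)_+=n_Xq\beta .$$
Given $\xi$, the position of an index is uniform within its group. Therefore
$$\mathbb E[\eta_i\mid\xi]=\begin{cases}1-\mathbb E(n_X-K)_+/n_X=1-q\beta,&\xi_i=1,\\ \mathbb E(K-n_X)_+/n_Y=p\beta,&\xi_i=0.\end{cases}$$
Thus $\mathbb E[\eta-p\mathbf 1\mid\xi]=(1-\beta)(\xi-p\mathbf 1)$, that is, $\mathbb E[\omega\mid\xi]=\sqrt\theta\,\zeta$. Apply conditional Jensen. ∎

The Kearns–Saul inequality [12, 13] states that, for all real $t$,
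$$\mathbb Ee^{t(\eta_1-p)}\le\exp\Big(\frac{(q-p)t^2}{4\log(q/p)}\Big),$$
with exponent $t^2/8$ when $p=1/2$. Equivalently, $\mathbb Ee^{t\omega_1}\le e^{\kappa t^2/2}$. Hence
$$\mathbb Ee^{\langle w,\zeta\rangle}\le e^{\sigma^2|w|^2/2}\qquad(w\in\mathbf 1^\perp) \tag{5}$$
holds with $\sigma^2=\kappa/\theta$, by Lemma 9. If $N\ge10$, it also holds with $\sigma^2=1/(4pq)$, by Lemma 8. In the setting of Theorem 1 we may therefore take $\sigma=1$.

## 5. Proofs of Theorems 1 and 2

By Proposition 7, it suffices to prove each bound for $Q_T$, conditionally on the basis $(u_t)$. We treat this basis as fixed. Below, $g$ is a standard Gaussian vector and $\epsilon$ is a vector of independent uniform signs, both independent of everything else.

We use two elementary facts, as in [14]. First, comparing power series gives
$$-\tfrac12\log(1-2y)-y\le\frac{y^2}{1-2y}\qquad(0\le y<1/2). \tag{6}$$
Second, if $\log\mathbb Ee^{\tau Y}\le\nu\tau^2/(1-2b\tau)$ for $0\le\tau<1/(2b)$, then
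$$\mathbb P\big(Y>2\sqrt{\nu\delta}+2b\delta\big)\le e^{-\delta}. \tag{7}$$
This is Markov's inequality with $\tau=\sqrt\delta/(\sqrt\nu+2b\sqrt\delta)$.

### 5.1 The moment generating function

Let $\Pi$ be the orthogonal projector onto a subspace of $\mathbf 1^\perp$ of dimension at most $m$. Gaussian linearization, as in [15], together with (5) gives, for $0\le\tau<1/2$,
$$\mathbb Ee^{\tau|\Pi\zeta|^2/\sigma^2}=\mathbb Ee^{\sqrt{2\tau}\langle\Pi g,\zeta\rangle/\sigma}\le\mathbb Ee^{\tau|\Pi g|^2}\le(1-2\tau)^{-m/2}.$$
Write $\bar Q_T=Q_T/\sigma^2$ and $\bar Q_0=0$. By (6) and (7), for all integers $a\ge0$, $m\ge1$ and all $x>0$,
$$\mathbb P\big(\bar Q_{a+m}-\bar Q_a>B(m,x)\big)\le e^{-x}. \tag{8}$$
Taking $a=0$ and $m=T$ proves Theorem 1(a) and its counterparts in Theorem 2(a).

### 5.2 All truncation levels at once

We use only (8) and the fact that $\bar Q_T$ is nondecreasing in $T$.

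**Step 1: a maximal inequality.** There is an absolute constant $C\ge3$ with the following property. If $m$ is a power of two, $1\le x\le m$ and $a\ge0$, then with probability at least $1-e^{-x}$,
$$\bar Q_{a+j}-\bar Q_a\le j+C\sqrt{mx}\qquad\text{for all }0\le j\le m. \tag{9}$$

To prove this, put $m_i=2^{-i}m$, and let $J$ be the largest index with $m_J\ge x$. Then $m_J<2x$. For each $0\le i\le J$, split $(a,a+m]$ into $2^i$ blocks of length $m_i$. Apply (8) to each block with $(2i+2)x$ in place of $x$. The total failure probability is at most
$$\sum_{i\ge0}2^ie^{-(2i+2)x}\le e^{-x}\sum_{i\ge0}2^ie^{-2i-1}\le e^{-x}.$$

Round $j$ up to a multiple $j'$ of $m_J$, so that $j'\le j+2x$. The interval $(a,a+j']$ is a disjoint union of blocks, with at most one from each level. For $i\le J$ we have $x\le\sqrt{m_ix}=2^{-i/2}\sqrt{mx}$. Outside the failure event, therefore,
$$\bar Q_{a+j}-\bar Q_a\le j+\sqrt{mx}\,\Big[2+\sum_{i\ge0}2^{-i/2}\big(2\sqrt{2i+2}+4i+4\big)\Big].$$
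The series converges, which proves (9).

**Step 2: a geometric grid.** Choose an integer $L\ge1$ and $\gamma'>0$ such that
$$(1+\gamma')\Big(1+\frac C{2\sqrt L}\Big)^2\le1+\gamma .$$
For $l\ge0$ put $x_l=\delta+(1+\gamma')\log(l+1)+A_0$. Choose $A_0\ge1$, depending only on $\gamma$, so that $3L\sum_le^{-x_l}\le e^{-\delta}$.

For each $l$, with $m=2^l$, consider the following events:

- $\bar Q_{im}\le B(im,x_l)$, for $1\le i\le2L$;
- if $x_l\le m$, inequality (9) with $a=im$ and $x=x_l$, for $L\le i<2L$.

They all hold with probability at least $1-e^{-\delta}$. Assume that they do.

If $T\le2L$, then $\bar Q_T\le B(T,x_0)$, and we set $l=0$. Otherwise choose $m=2^l$ with $Lm\le T<2Lm$, and choose $a=im$ with $a\le T<a+m$. If $x_l\le m$, then
$$\bar Q_T\le B(a,x_l)+(T-a)+C\sqrt{mx_l}\le B(T,x_l)+C\sqrt{mx_l}.$$
If $x_l>m$, then
$$\bar Q_T\le B(a+m,x_l)\le B(T,x_l)+m+2\sqrt{mx_l}\le B(T,x_l)+3\sqrt{mx_l}.$$
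Since $m\le T/L$, in every case
$$\bar Q_T\le B\Big(T,\Big(1+\frac C{2\sqrt L}\Big)^2x_l\Big).$$
Finally, $l+1\le\log_2(2T)\le2\log3T$. This proves Theorem 1(c) and completes the proof of Theorem 2(a). ∎

For the next two proofs we may assume $T\le N-1$. Indeed, $Q_T$ is constant beyond that value and the claimed bounds weaken as $T$ grows. Write $Q_T=|\Pi\zeta|^2$, where $\Pi$ is an orthogonal projector of rank $T$.

### 5.3 Proof of Theorem 1(b)

Here $p=1/2$, so $\omega$ has the law of $\epsilon$. After Lemma 9, the argument follows the method of Eaton and Pinelis [4, 5].

Let $f\in C^2(\mathbb R)$ have polynomial growth and convex second derivative. We claim that
$$\mathbb Ef(\epsilon_1)\le\mathbb Ef(g_1). \tag{10}$$
By symmetrizing, we may assume $f$ is even. Then $f''$ is nondecreasing on $[0,\infty)$. The function $y\mapsto f(\sqrt y)$ has derivative $\frac12\int_0^1f''(z\sqrt y)\,dz$, so it is convex. Jensen's inequality applied to $g_1^2$ gives (10).

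For $z\in\mathbb R$, the function $F(y)=(|\Pi y|^2-z)_+^3$ is convex. As a function of a single coordinate $s$, it has the form $h(s)_+^3$, where $h(s)=a(s-s_0)^2+b$ and $a\ge0$. Its second derivative is
$$24a^2(s-s_0)^2h(s)_++6a\,h(s)_+^2 .$$
Each term is a product of nonnegative, nondecreasing, convex functions of $|s-s_0|$. So the second derivative is convex.

Apply Lemma 9, then use (10) to replace the signs by Gaussians one at a time. This gives
$$\mathbb E(\theta Q_T-z)_+^3\le\mathbb E(\chi^2_T-z)_+^3\qquad(z\in\mathbb R).$$

For $T\ge2$, the $\chi^2_T$ density is log-concave, and hence so is its survival function $\Psi$ on $\mathbb R$. With $\rho=-\Psi'(x)/\Psi(x)>0$, we have $\Psi(y)\le\Psi(x)e^{-\rho(y-x)}$ for all real $y$. Taking $z=x-3/\rho$ yields
$$\mathbb P(\theta Q_T\ge x)\le\frac{\rho^3}{27}\int_0^\infty3y^2\,\Psi(z+y)\,dy\le\frac{\rho^3}{27}\,e^3\,\Psi(x)\,\frac6{\rho^3}=\frac{2e^3}9\Psi(x).$$

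For $T=1$, use the same argument with $F(y)=(\pm\langle u_1,y\rangle-z)_+^3$ and the log-concave Gaussian survival function. Then add the two one-sided bounds at $\sqrt x$. ∎

### 5.4 Proof of Theorem 2(b)

Let $h_i=\Pi_{ii}\in[0,1]$, so that $\sum_ih_i=T$ and $|h|^2\le T$. Each $\omega_i$ takes the values $\sqrt r$ and $-1/\sqrt r$. Hence $\omega_i^2=1+(\sqrt r-1/\sqrt r)\omega_i$, and
$$|\Pi\omega|^2-T=H(\omega),\qquad H(y):=\sum_{i\ne j}\Pi_{ij}y_iy_j+\big(\sqrt r-1/\sqrt r\big)\langle h,y\rangle .$$

The function $H$ is affine in each coordinate, so $e^{\tau H}$ is convex in each coordinate. Among centered variables in $[-\sqrt r,\sqrt r]$, the variable $\sqrt r\,\epsilon_i$ maximizes the expectation of every convex function. Lemma 9 and coordinatewise replacement therefore give, for $\tau\ge0$,
$$\mathbb Ee^{\tau(\theta Q_T-T)}\le\mathbb Ee^{\tau H(\sqrt r\epsilon)}=e^{-\tau rT}\,\mathbb Ee^{\tau r|\Pi\epsilon|^2+\langle b,\epsilon\rangle},\qquad b=\tau(r-1)h .$$
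For $2\tau r<1$, Gaussian linearization and $\cosh y\le e^{y^2/2}$ bound the last expectation by
$$\mathbb Ee^{|\sqrt{2\tau r}\,\Pi g+b|^2/2}=(1-2\tau r)^{-T/2}\exp\Big(\frac{|\Pi b|^2}{2(1-2\tau r)}+\frac{|b-\Pi b|^2}2\Big).$$
By (6) and $|h|^2\le T$,
$$\log\mathbb Ee^{\tau(\theta Q_T-T)}\le\frac{\tau^2T\,\big(r^2+(r-1)^2/2\big)}{1-2r\tau}.$$
Now $r^2+(r-1)^2/2\le(r+(r-1)/4)^2$. So (7) shows that, with probability at least $1-e^{-\delta}$,
$$\theta Q_T\le T+\frac{5r-1}2\sqrt{T\delta}+2r\delta .$$

If $\delta\le T$, then $2r\delta\le2\kappa\delta+2(r-1)\sqrt{T\delta}$. The claim follows because $(9r-5)/2\le5r-3$.

If $\delta>T$, use Theorem 2(a) instead. Its threshold for $\theta V_T$ satisfies
$$\kappa B(T,\delta)\le T+(3\kappa-1)\sqrt{T\delta}+2\kappa\delta,$$
and $3\kappa-1\le3r-1\le5r-3$. ∎

## 6. Proof of Theorem 3

**(a)** Take standard Gaussian data in $\mathbb R^T$ and the linear kernel. By the classical law of Hotelling's statistic, $\hat D_T^2/N$ is distributed as $\chi^2_T/\chi^2_{N-1-T}$, with independent numerator and denominator. This ratio has a polynomial tail. Moreover,
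$$\frac{V_T}{N-1}\sim\mathrm{Beta}\Big(\frac T2,\frac{N-1-T}2\Big),$$
so $\mathbb EV_T=T$. Differentiating at $\tau=0$ shows that the moment generating function bound fails for $cV_T$ when $c>1$.

**(b)** All the upper bounds follow from Theorems 1(b) and 2(b), relation (3), and $\theta\to1$.

In the Gaussian example, $\hat D_T^2$ converges in law to $\chi^2_T$. So $x_p^*(T,\delta)$ is at least the corresponding $\chi^2_T$ quantile. This gives every lower bound except the limit $2\kappa$ when $p<1/2$.

For that case, fix a positive integer $m$ such that $pm$ is an integer. Take i.i.d. Bernoulli$(m/N)$ data and $k(z,z')=zz'$. Let $E$ be the event that the $X$-sample contains exactly $qm$ ones and the $Y$-sample exactly $pm$ ones. For large $N$, on $E$,
$$\hat\mu_X-\hat\mu_Y=\frac mN\cdot\frac{q-p}{pq},\qquad0<\hat\Sigma\le\frac mN .$$
With $I=(q-p)\log r$, it follows that on $E$,
$$\hat D_T^2\ge\frac{m(q-p)^2}{pq}=2\kappa Im .$$
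The Poisson limit as $N\to\infty$ and Stirling's formula give
$$\mathbb P(E)\longrightarrow e^{-m}\frac{(pm)^{qm}(qm)^{pm}}{(qm)!\,(pm)!}=e^{-Im-O(\log m)} .$$

Fix $0<a<1$ and take $m\sim a\delta/I$ as $\delta\to\infty$. For large $\delta$ the limiting probability exceeds $e^{-\delta}$, so $x_p^*(T,\delta)\ge2\kappa Im$. Hence $\liminf_{\delta\to\infty}x_p^*(T,\delta)/\delta\ge2\kappa a$. Let $a\uparrow1$.

**(c)** Fix $m$. Take the linear kernel and Gaussian data in $\mathbb R^m$ whose covariance has distinct positive eigenvalues. The empirical eigenvalues and eigenprojections are consistent. So $(V_T)_{T\le m}$ converges in law to $(\sum_{t\le T}g_t^2)_{T\le m}$ as $N\to\infty$.

Applying the portmanteau theorem and then letting $m\to\infty$ gives
$$\mathbb P\Big(\sum_{t\le T}g_t^2\le b_T\text{ for all }T\Big)\ge1-\alpha>0 .$$
Since $\operatorname{Var}(g_1^2)=2$, the law of the iterated logarithm gives
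$$\limsup_{T\to\infty}\frac{\sum_{t\le T}g_t^2-T}{2\sqrt{T\log\log T}}=1\quad\text{almost surely.}$$
The claim follows. ∎

## 7. Comparison with the earlier theorem

Assume the hypotheses of Theorem 1 of [1]. Since $\sum_t\lambda_t\le M$, we have $\lambda_T\le M/T$ and $\Delta_T\le M/(2T)$. The first condition in (1) then gives $n>576$. The second condition, together with (2), gives
$$\frac{M^2}{2T^2}\ge\lambda_T\Delta_T>\frac{95M^2}{\sqrt n}.$$
Hence $n>36000\,T^4$, as stated in Section 1.

*Proof of Corollary 4.* By (2), $\lambda_T\le M/T$ and $N=2n$,
$$\frac{2T\delta}{\mathcal Q}\le1-\frac{K_T-4M\sqrt{\delta/n}}{\lambda_T-4M\sqrt{\delta/n}}\le1-\frac{4T(4+\delta)}N .$$
Hence $2T\delta(N/\mathcal Q+1)\le N-1$. So $\hat D_T^2>\mathcal Q$ implies $V_T>2T\delta$.

Theorem 1(a) and Markov's inequality with $\tau=\frac12-\frac1{4\delta}$ give
$$\mathbb P(V_T>2T\delta)\le\big(\sqrt{2e\delta}\,e^{-\delta}\big)^T .$$
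The base is at most one. For $T\ge2$ the bound is therefore at most $2e\delta e^{-2\delta}\le2e^{-\delta}$. For $T=1$, inequality (5) with $\sigma=1$ gives
$$\mathbb P(V_1>2\delta)\le\mathbb P\big(|\langle u_1,\zeta\rangle|>\sqrt{2\delta}\big)\le2e^{-\delta}.\qquad∎$$
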